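\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} \hskip 2pt}
\def\G{\mathfrak{G}}
\def\Sc{\mathfrak{S}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\J{\mathcal{J}}
\def\m{\mathfrak{m}}
\def\b{\mathfrak{b}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Jets and the Vanishing of Grothendieck Structure Constants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The order of the coefficient of $\G_w$ in a product $\G_u\G_v$ of Grothendieck polynomials is $d=\ell(w)-\ell(u)-\ell(v)$. Coefficients of order zero are Schubert coefficients. Their vanishing is detected by tangent spaces, and Pak and Robichaux showed that it can be decided in randomized polynomial time. A coefficient of positive order is an Euler characteristic, and tangent spaces no longer suffice. We prove that, in every order, vanishing is detected by jets of polynomially bounded order at one general point of the corresponding Schubert intersection. This gives a randomized algorithm deciding vanishing for arbitrary $u,v,w\in S_n$ in time $n^{O(d+1)}$, which is polynomial for each fixed order. The same results hold in all classical Lie types. The main tool is an extension theorem for jets of adjoint line bundles, derived from Nadel vanishing.
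\end{abstract}

\section{Introduction}

The Grothendieck polynomials $\G_w$ of Lascoux and Sch\"utzenberger \cite{LaSc} represent the Schubert structure sheaves in the $K$-theory of the flag manifold. Their structure constants are the integers defined by
\[
\G_u\,\G_v=\sum_w c_{u,v}^w\,\G_w .
\]
We call $d=\ell(w)-\ell(u)-\ell(v)$ the {\it order} of $c_{u,v}^w$. Constants of negative order vanish, and those of order zero are the structure constants of the Schubert polynomials $\Sc_w$. Brion \cite{Br} proved that $(-1)^d c_{u,v}^w\geq 0$.

A single Grothendieck polynomial is well understood. There is a general formula due to Fomin and Kirillov \cite{FoKi}. There are also set-valued tableau formulas, due to Knutson, Miller and Yong \cite{KMY} for 2143-avoiding permutations and to Fan and Guo \cite{FaGu} for 1432-avoiding permutations. Much less is known about products. Positive rules exist in special cases, including Buch's rule for Grassmannians \cite{Bu}, the Pieri rule of Lenart and Sottile \cite{LeSo}, and the puzzle rules of Knutson and Zinn-Justin \cite{KnZi}. Samuel \cite{Sa} gave an algorithm for expanding arbitrary products.

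In order zero, positive formulas for all permutations were recently found by Spink and Tewari \cite{SpTe}, Lam \cite{La}, and Hodges and Yin \cite{HoYi}. Computing these numbers is $\#\mathrm{P}$-complete, see \cite{HoYi}. Nevertheless, it is easy to decide whether they vanish. By a criterion of Belkale \cite{Be} and Purbhoo \cite{Pu}, one moves three Schubert varieties through a common general point and tests whether their tangent spaces are transverse. Pak and Robichaux \cite{PaRo} deduced a randomized polynomial time algorithm in all classical types. The double and triple analogues are studied by Chen, Fan, Xiong and Yao \cite{CFXY}.

In positive order, transversality is necessary but not sufficient. The constant is the Euler characteristic of a sheaf on a $d$-dimensional variety, whose degree may be exponentially large, and it can vanish when this variety is nonempty. One can write it as a signed combination of Schubert coefficients, but then one has to test for exact cancellation among numbers that are hard to compute. We know of no earlier polynomial time vanishing test, even in order one.

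The purpose of this paper is to show that vanishing is still a local question, provided that tangent spaces are replaced by jets. The criterion holds in all orders, and the resulting algorithm is polynomial in each fixed order. We do not obtain a Littlewood--Richardson rule for Grothendieck polynomials, and our running time is exponential in $d$.

We need some notation. Let $G$ be a simply connected simple complex group of classical type; Grothendieck polynomials correspond to $G=SL_n$. We compute with the matrices of the natural representation, in a basis for which the Borel subgroup $B$ is upper triangular. Let $U$ be the unipotent radical of $B$, let $X=G/B$, and put $N=\dim X$. Thus $N=\binom n2$ for $SL_n$. For $u,v,w$ in the Weyl group, define $c_{u,v}^w$ by
\[
[\O_{X^u}]\cdot[\O_{X^v}]=\sum_w c_{u,v}^w\,[\O_{X^w}],
\]
where $X^u$ is the Schubert variety of codimension $\ell(u)$. We assume throughout that $d\geq 0$ and that $w$ is not the identity, the other cases being trivial.

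Write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, and let $\rho=\sum_i\omega_i$. Let $e_i(\cdot)$ be the root subgroup of $\alpha_i$, and let $\dot s_i\in G$ represent the simple reflection $s_i$. For a weight $\lambda$, let $\Delta_\lambda(g)$ be the value of $\lambda$ on the torus factor of the Gauss decomposition of $g$. In $SL_n$, the function $\Delta_{\omega_i}$ is the $i$-th leading principal minor.

Fix reduced words for $x_0=w$, $x_1=w_0u$ and $x_2=w_0v$, where $w_0$ is the longest element. Let $\ell_r=\ell(x_r)$, and let $i(r,k)$ be the $k$-th letter of the word for $x_r$. The set $I$ of all positions $(r,k)$ has $2N+d$ elements. For $t,y\in\C^I$, put $g_{r,k}=\dot s_{i(r,k)}\,e_{i(r,k)}(t_{r,k})$ and
\[
\varphi_{r,k}(y)=(g_{r,1}\cdots g_{r,\ell_r})^{-1}\,
e_{i(r,1)}(y_{r,1})\,g_{r,1}\cdots e_{i(r,k)}(y_{r,k})\,g_{r,k}.
\]
We regard $t$ as a parameter. Since $\varphi_{r,\ell_r}(0)=1$, the point $y=0$ solves
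\begin{equation}\label{sys}
\varphi_{0,\ell_0}(y)B=\varphi_{1,\ell_1}(y)B=\varphi_{2,\ell_2}(y)B .
\end{equation}
In local coordinates on $X$ this is a system of $2N$ equations. Call $(u,v,w)$ {\it transverse} if its Jacobian matrix at $y=0$ has rank $2N$ for general $t$. In that case we can choose $d$ of the variables, say $z=(z_1,\ldots,z_d)$, and solve \eqref{sys} by power series $y(z)$. For a tuple of weights $\lambda=(\lambda_\iota)_{\iota\in I}$ and a general $q\in U^I$, set
\[
\delta_\lambda(q)=\prod_{\iota\in I}
\frac{\Delta_{\lambda_\iota}\bigl(q_\iota\,\varphi_\iota(y(z))\bigr)}
{\Delta_{\lambda_\iota}\bigl(q_\iota\,\varphi_\iota(0)\bigr)}\ \in\ \C[[z]].
\]

We use one particular tuple $\mu$. Put $\sigma_k=\omega_{i(0,k)}-\alpha_{i(0,k)}$ for $1\le k\leq\ell_0$, and $\sigma_{\ell_0+1}=-4\rho$. Then
\begin{equation}\label{mu}
\mu_{0,k}=\sigma_k-\sigma_{k+1},\qquad
\mu_{r,k}=-\alpha_{i(r,k)}\quad (r=1,2).
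\end{equation}
Let $m=3N^2+3$, and write $m\rho$ also for the constant tuple. For $T\geq1$, let $R_T=\C[z]/(z_1,\ldots,z_d)^T$, and let $J_T\subseteq R_T$ be the span of the series $\delta_{\mu+m\rho}(q)$ as $q$ varies. Finally, choose general $q^{(0)},\ldots,q^{(d)}\in U^I$, and define
\[
a_j=\delta_{m\rho}(q^{(j)}),\qquad
V_T=\{\eta\in R_T\mid a_j\eta\in J_T\ \text{ for } 0\leq j\leq d\}.
\]

\begin{theorem}\label{main}
Let $T=54N^5d+1$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $c_{u,v}^w\neq0$.
\item[(2)] The triple $(u,v,w)$ is transverse and, for general $t$, the space $V_T$ contains a series with nonzero constant term.
\end{itemize}
\end{theorem}

For $d=0$ one has $V_T=\C$, and Theorem \ref{main} is the criterion of Belkale and Purbhoo. In general, condition (2) is a statement about the ranks of explicit matrices, which leads to the following theorem.

\begin{theorem}\label{algo}
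There is a bounded-error randomized algorithm that decides whether $c_{u,v}^w=0$ in time $(2N)^{O(d+1)}$. In particular, for each fixed $d$, the vanishing problem for Grothendieck structure constants of order $d$ lies in $\mathrm{BPP}$.
\end{theorem}

The running time does not depend on the size of $c_{u,v}^w$ or of any other structure constant. Hence the first layers of a Grothendieck product can be recovered from the support of the Schubert product.

\begin{corollary}\label{support}
Fix $d$. Given $u,v\in S_n$ and the list of all $w\in S_n$ for which $\Sc_w$ occurs in $\Sc_u\Sc_v$, one can list in randomized polynomial time all $w\in S_n$ of length $\ell(u)+\ell(v)+d$ for which $\G_w$ occurs in $\G_u\G_v$.
\end{corollary}

Longer jets also give information on the value of the constant. Let $X_w$ be the Schubert variety of dimension $\ell(w)$, and let $e$ be the number of connected components of $X_w\cap g_1X^u\cap g_2X^v$ for general $g_1,g_2\in G$.

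\begin{theorem}\label{value}
Suppose that $e>0$. Then $h=|c_{u,v}^w|/e$ is an integer, and it can be computed by a bounded-error randomized algorithm in time $\bigl(2N(h+1)\bigr)^{O(d+1)}$.
\end{theorem}

So when the intersection is connected, a constant of fixed order can be computed in time polynomial in $N$ and its absolute value.

\section{Proof of Theorem \ref{main}}

Following Brion \cite{Br}, we identify $|c_{u,v}^w|$ with the dimension of the space of sections of an adjoint line bundle $L$. We cannot write these sections down, but we can write down the sections of a positive twist $L+A$. A section of $L$ is the same as a family of sections $s_j$ of $L+A$ with $a_is_j=a_js_i$, where the $a_j$ generate $A$. The next theorem says that it is enough to check these equations to bounded order at one point. We use additive notation for line bundles, and $\equiv$ denotes numerical equivalence.

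\begin{theorem}\label{ext}
Let $Z$ be a connected smooth complex projective variety of dimension $d\geq1$, and let $H$ be ample. Let $L$ be a line bundle with
\[
L\equiv K_Z+\Theta+\varepsilon H,
\]
where $0<\varepsilon\leq1$ is rational and $\Theta$ is a $\mathbb{Q}$-divisor with simple normal crossing support and coefficients in $[0,1)$. Let $a_0,\ldots,a_k$ be sections of a line bundle $A$ with no common zero, and let $\kappa\geq1$ be such that $\kappa H-L-2A$ is nef. Fix $p\in Z$ with $a_0(p)\neq0$, and integers $\tau\geq1$ and
\[
T>(d+\tau-1)\,\kappa/\varepsilon .
\]
Suppose that $s_0,\ldots,s_k\in H^0(Z,L+A)$ and that every $a_is_j-a_js_i$ vanishes to order at least $T$ at $p$. Then there is a section $\eta\in H^0(Z,L)$ that agrees with $s_0/a_0$ modulo $\m_p^\tau$.
\end{theorem}

The bound on $T$ does not involve the degree of $Z$. Multiplier ideals are the standard means of producing sections of adjoint bundles, as in the work of Angehrn and Siu \cite{AnSi}. There one needs lower bounds on the degrees of all subvarieties through $p$, and such bounds fail for Schubert intersections. We use instead the multiplier ideal of the error terms $a_is_j-a_js_i$.

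\subsection{Proof of Theorem \ref{ext}}

We recall what we need from \cite[Chapter 9]{Laz}. Let $Z$ be a connected smooth projective variety, $\Theta$ an effective $\mathbb{Q}$-divisor, $\b$ a nonzero ideal sheaf and $\gamma>0$ a rational number. Choose a log resolution $f\colon Z'\to Z$ of $\Theta$ and $\b$, and write $\b\,\O_{Z'}=\O_{Z'}(-E)$. The multiplier ideal
\[
\J(\Theta,\b^\gamma)=f_*\O_{Z'}\bigl(K_{Z'/Z}-\lfloor f^*\Theta+\gamma E\rfloor\bigr)
\]
is independent of $f$.

\begin{theorem}[\mdseries{Nadel vanishing, see \cite[Section 9.4]{Laz}}]\label{nadel}
Let $L$ and $C$ be line bundles such that $C\otimes\b$ is globally generated and $L-K_Z-\Theta-\gamma C$ is ample. Then
\[
H^i\bigl(Z,L\otimes\J(\Theta,\b^\gamma)\bigr)=0\qquad\text{for } i>0.
\]
\end{theorem}

\noindent{\it Proof of Theorem \ref{ext}.}
Let $\b$ be the ideal sheaf of the common zero scheme of the sections $a_is_j-a_js_i$ of $C=L+2A$. On the open set where $a_j\neq0$, the quotient $s_j/a_j$ is a section of $L$. These open sets cover $Z$, and on overlaps
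\[
\frac{s_j}{a_j}-\frac{s_i}{a_i}=\frac{a_is_j-a_js_i}{a_ia_j}\in\b L .
\]
Hence the quotients glue to a global section $\bar\eta$ of $L/\b L$. If $\b=0$, we are done.

Suppose that $\b\neq0$. Put $\gamma=(d+\tau-1)/T$, so that $\gamma\kappa<\varepsilon$ and $\gamma<1$. Let $\J=\J(\Theta,\b^\gamma)$. We claim that
\begin{equation}\label{sandwich}
\b\subseteq\J\subseteq\m_p^\tau .
\end{equation}
The hypothesis on $\Theta$ implies that $K_{Z'/Z}-\lfloor f^*\Theta\rfloor$ is effective. Since $\lfloor f^*\Theta+\gamma E\rfloor\leq\lfloor f^*\Theta\rfloor+E$, we get $\J\supseteq f_*\O_{Z'}(-E)\supseteq\b$.

For the second inclusion, choose $f$ to factor through the blow-up of $p$, and consider the prime divisor on $Z'$ that computes the order of vanishing at $p$. Its coefficient is $d-1$ in $K_{Z'/Z}$, and at least $\gamma T=d+\tau-1$ in $f^*\Theta+\gamma E$. So every element of $\J$ vanishes to order at least $\tau$ at $p$. This proves \eqref{sandwich}.

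The sheaf $C\otimes\b$ is globally generated by the definition of $\b$, and
\[
L-K_Z-\Theta-\gamma C\equiv(\varepsilon-\gamma\kappa)H+\gamma(\kappa H-C)
\]
is ample. By Theorem \ref{nadel}, the map $H^0(Z,L)\to H^0(Z,L/\J L)$ is surjective. By the first inclusion in \eqref{sandwich}, $\bar\eta$ has an image in $H^0(Z,L/\J L)$. Let $\eta$ be a lift of this image. By the second inclusion, $\eta$ agrees with $s_0/a_0$ modulo $\m_p^\tau$. \qed

\subsection{Bott--Samelson varieties}

Let $P_i\supset B$ be the minimal parabolic subgroup of $\alpha_i$. For a flag $F_0\in X$, the Bott--Samelson variety $\Gamma_r(F_0)$ consists of the sequences $(F_1,\ldots,F_{\ell_r})\in X^{\ell_r}$ in which $F_{k-1}$ and $F_k$ have the same image in $G/P_{i(r,k)}$ for all $k\geq 1$. We call such a sequence a gallery. The variety $\Gamma_r(F_0)$ is a tower of $\mathbb{P}^1$-bundles, and the divisors $D_{r,k}=\{F_k=F_{k-1}\}$ have simple normal crossings. Let $\theta_r$ send a gallery to its last flag $F_{\ell_r}$. For $F_0=B$ one has
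\begin{equation}\label{push}
R\theta_{r*}\O=\O_{X_{x_r}},\qquad
R\theta_{r*}\O\Bigl(-\sum_kD_{r,k}\Bigr)=\O_{X_{x_r}}(-\partial X_{x_r}),
\end{equation}
where $\partial X_{x_r}$ is the complement of the open Schubert cell. This follows from the rationality of the resolution $\theta_r$ and the formulas for the canonical sheaves, see \cite[Sections 2.2 and 3.4]{BrKu}.

Let $Y$ be the variety of triples of galleries with arbitrary initial flags and a common last flag. Reading the galleries backwards exhibits $Y$ as a tower of $\mathbb{P}^1$-bundles over $X$. So $Y$ is smooth, irreducible and projective, of dimension $3N+d$. Let $\pi\colon Y\to X^3$ record the initial flags. A fiber of $\pi$ has the form
\[
Z=\Gamma_0\times_X\Gamma_1\times_X\Gamma_2\ \subseteq\ M=X^I .
\]
By Kleiman's theorem \cite{Kl}, a general fiber $Z$ is empty or smooth of pure dimension $d$, and the divisors $D_{r,k}$ restrict to a simple normal crossing divisor on it. We keep the same names for the restrictions, and put $D=\sum_kD_{0,k}$.

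We now connect this with the system \eqref{sys}. Given $t$, take the initial flags $(g_{r,1}\cdots g_{r,\ell_r})^{-1}B$. For each $r$, the variables $y_{r,k}$ are coordinates on the complement of $\bigcup_kD_{r,k}$ in $\Gamma_r$, by means of $F_k=\varphi_{r,k}(y)B$. Thus \eqref{sys} defines $Z$ near the point $p=p(t)$ given by $y=0$.

At this point $F_k=(g_{r,k+1}\cdots g_{r,\ell_r})^{-1}B$. Hence $p(t)$ runs over all triples of galleries that end at $B$ and have no two consecutive flags equal. The $G$-translates of these points fill a dense open subset of $Y$. So, for general $t$, we may treat $p$ as a general point of $Y$.

\begin{lemma}\label{dom}
The triple $(u,v,w)$ is transverse if and only if the general fiber of $\pi$ is nonempty.
\end{lemma}

\pf The kernel of $d\pi$ at $p$ is the Zariski tangent space of the fiber, which is the kernel of the Jacobian matrix of \eqref{sys}. Hence that matrix has rank $2N$ exactly when $d\pi$ is surjective at $p$. In characteristic zero, this happens at a general point if and only if $\pi$ is dominant. \qed

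\medskip
For a weight $\lambda$, let $\L(\lambda)$ be the line bundle on $X$ whose sections are the functions on $G$ satisfying $s(gb)=\lambda(b)s(g)$. Let $\L_{r,k}(\lambda)$ be its pullback along the flag $F_k$ of the $r$-th gallery; this is trivial for $k=0$. For a tuple $\lambda$, put $\L(\lambda)=\sum_{\iota\in I}\L_\iota(\lambda_\iota)$. Then $H=\sum_{\iota\in I}\L_\iota(\rho)$ is very ample on $M$. By \eqref{mu},
\begin{equation}\label{bound}
-3\leq\langle\mu_\iota,\alpha_j^\vee\rangle\leq6\qquad\text{for all $\iota$ and $j$.}
\end{equation}

\begin{lemma}\label{classes}
Let $Z$ be a nonempty general fiber, and let $\varepsilon=1/(3N^3)$.
\begin{itemize}
\item[(1)] $K_Z+D=\L(\mu)|_Z$.
\item[(2)] $D\equiv\Theta+\varepsilon H$, where $\Theta$ is a combination of the divisors $D_{r,k}$ with rational coefficients in $[0,1)$.
\end{itemize}
\end{lemma}

\pf Let $i=i(r,k)$. The function $e_i(y)\dot s_ib\mapsto\lambda(b)$ on $P_i\setminus B$ has weight $s_i\lambda$ under left multiplication by $B$ and weight $\lambda$ under right multiplication. A computation in $SL_2$ shows that it has order $\langle\lambda,\alpha_i^\vee\rangle$ along $B$. This gives the familiar relation
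\begin{equation}\label{rel}
\L_{r,k}(\lambda)=\L_{r,k-1}(s_i\lambda)+\langle\lambda,\alpha_i^\vee\rangle\,D_{r,k}.
\end{equation}

The relative tangent bundle of $X\to G/P_i$ is $\L(\alpha_i)$, and $K_X=-\L(2\rho)$. By adjunction,
\[
K_Z=-\sum_{(r,k)\in I}\L_{r,k}(\alpha_{i(r,k)})+\L_{0,\ell_0}(4\rho).
\]
By \eqref{rel}, $D_{0,k}=\L_{0,k}(\omega_{i(0,k)})-\L_{0,k-1}(\sigma_k)$. Summing over $k$ gives (1).

For (2), iterate \eqref{rel}. This writes $\L_{r,k}(\rho)$ as a combination of $D_{r,1},\ldots,D_{r,k}$. Since the word is reduced, the coefficients are heights of positive coroots, so they lie in $[1,N]$. Therefore $H_r=\sum_k\L_{r,k}(\rho)$ is a combination of the $D_{r,k}$ with coefficients in $[1,N^2]$.

Let $Q$ be the pullback of $\L(\rho)$ along the common last flag. For each $r$, it is a combination of all the $D_{r,k}$ with coefficients in $[1,N]$. Thus we can represent
\[
H_0+2N^2Q,\qquad N^2Q-H_1,\qquad N^2Q-H_2
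\]
by divisors $E_0,E_1,E_2$, where $E_r$ is a combination of the $D_{r,k}$. The coefficients of $E_0$ lie in $[1,3N^3]$, and those of $E_1$ and $E_2$ lie in $[0,N^3]$. Since $H\equiv E_0-E_1-E_2$, the divisor
\[
\Theta=D-\varepsilon E_0+\varepsilon E_1+\varepsilon E_2
\]
has the required properties. \qed

\medskip
From now on $L=K_Z+D$. The next lemma is Brion's positivity theorem \cite{Br}, in the form that we need.

\begin{lemma}\label{brion}
For a general fiber $Z$, we have $c_{u,v}^w=(-1)^d\dim H^0(Z,L)$. In particular, $c_{u,v}^w=0$ if $Z$ is empty.
\end{lemma}

\pf The classes $[\O_{X_w}(-\partial X_w)]$ are dual to the classes $[\O_{X^w}]$ under the Euler characteristic pairing, see \cite{GrKu}. So
\[
c_{u,v}^w=\chi\bigl([\O_{X_w}(-\partial X_w)]\cdot[\O_{X_{w_0u}}]\cdot[\O_{X_{w_0v}}]\bigr).
\]
Translation does not change these classes. For general initial flags, the map $\Gamma_0\times\Gamma_1\times\Gamma_2\to X^3$ is transverse to the small diagonal. By \eqref{push} and base change, $c_{u,v}^w=\chi(Z,\O_Z(-D))$. By Serre duality this equals $(-1)^d\chi(Z,L)$. The higher cohomology of $L$ vanishes by Lemma \ref{classes}(2) and Theorem \ref{nadel} with $\b=\O_Z$. \qed

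\medskip
We next find the sections of the twisted bundle, by the argument of Bertram, Ein and Lazarsfeld \cite{BEL}.

\begin{lemma}\label{onto}
For a nonempty general fiber $Z$, the restriction map
\[
H^0\bigl(M,\L(\mu+m\rho)\bigr)\longrightarrow H^0(Z,L+mH)
\]
is surjective.
\end{lemma}

\pf Each condition defining $Z$ in $M$ says that two flags, one of which may be fixed, have the same image in $X$ or in some $G/P_i$. These varieties are embedded in projective space by $\L(\rho)$ and $\L(\rho-\omega_i)$, respectively. The diagonal of a projective space is cut out, as a scheme, by bilinear equations. Hence $H\otimes\mathcal{I}_Z$ is globally generated.

Let $b$ be the codimension of $Z$ in $M$. Since $d\leq N$, we have $b\leq\dim M\leq3N^2$. As $Z$ is smooth, its blow-up is a log resolution, and it gives $\J(0,\mathcal{I}_Z^{\,b})=\mathcal{I}_Z$. Moreover $K_M=-2H$, so
\[
\L(\mu+m\rho)-K_M-bH=\L(\mu)+(m+2-b)H
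\]
is ample by \eqref{bound}. Theorem \ref{nadel} yields $H^1(M,\L(\mu+m\rho)\otimes\mathcal{I}_Z)=0$. The result follows from Lemma \ref{classes}(1). \qed

\subsection{Jets at a general point}

Assume that $(u,v,w)$ is transverse, that $d\geq1$, and that $t$ is general. Let $Z$ be the fiber containing $p=p(t)$, and let $Z_0$ be its connected component through $p$. The maps $\varphi_\iota$ trivialize all the bundles $\L(\lambda)$ near $p$, compatibly with tensor products. In this way a section of $\L(\lambda)$ on $Z$ has a jet in each $R_T$. Put
\[
T(\tau)=54N^5(d+\tau-1)+1 .
\]

\begin{theorem}\label{jets}
For every $\tau\geq1$, the image of $V_{T(\tau)}$ in $R_\tau$ equals the image of $H^0(Z_0,L)$ in $R_\tau$.
\end{theorem}

\pf Write $T=T(\tau)$. For a dominant weight $\lambda$, the functions $g\mapsto\Delta_\lambda(qg)$ with $q\in G$ span the irreducible module $H^0(X,\L(\lambda))$. Multiplying $q$ on the left by an element of the opposite Borel subgroup $B^-$ only rescales the function, and $B^-U$ is dense in $G$. So it is enough to let $q$ range over a dense subset of $U$. The tuple $\mu+m\rho$ is dominant by \eqref{bound}. By the K\"unneth formula and Lemma \ref{onto}, $J_T$ is therefore the image of $H^0(Z,L+mH)$ in $R_T$.

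In the same way, the series $\delta_{m\rho}(q)$ come from an irreducible family of sections spanning $H^0(M,mH)$. A general member of this family is nonzero at any prescribed finite set of points. Each successive $a_j$ thus lowers the dimension of the common zero set on $Z$, and $a_0,\ldots,a_d$ have no common zero there.

Let $\eta\in H^0(Z_0,L)$, extended by zero to $Z$. Each $a_j\eta$ is a section of $L+mH$, so the jet of $\eta$ lies in $V_T$.

Conversely, let $\eta\in V_T$, and choose $s_j\in H^0(Z,L+mH)$ with jet $a_j\eta$. Then each $a_is_j-a_js_i$ vanishes to order at least $T$ at $p$. We apply Theorem \ref{ext} on $Z_0$, with $A=mH$, with $\Theta$ and $\varepsilon$ as in Lemma \ref{classes}, and with
\[
\kappa=2m+6=6N^2+12\leq18N^2 .
\]
The bundle $\kappa H-L-2A=6H-\L(\mu)$ is nef by \eqref{bound}, and $\kappa/\varepsilon\leq54N^5$. So there is a section of $L$ on $Z_0$ whose jet in $R_\tau$ is that of $s_0/a_0$, namely the image of $\eta$. \qed

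\medskip
Let $h_\tau$ be the dimension of the image in Theorem \ref{jets}, and set $h_0=0$. Part (2) of the next lemma is the classical Wronskian argument.

\begin{lemma}\label{wronski}
Let $h=\dim H^0(Z_0,L)$.
\begin{itemize}
\item[(1)] $|c_{u,v}^w|=e\,h$.
\item[(2)] The sequence $h_0,h_1,h_2,\ldots$ increases strictly until it reaches $h$, and is constant afterwards.
\end{itemize}
\end{lemma}

\pf The maps $\theta_r$ have connected fibers by \eqref{push}, so $Z$ has $e$ connected components. Let $Y\to S\to X^3$ be the Stein factorization of $\pi$. The variety $S$ is irreducible because $Y$ is. The bundle $\L(\mu)$ is defined on all of $Y$, and the dimension of its space of sections on the fibers of $Y\to S$ is constant over a dense open subset of $S$. This subset contains the whole preimage of a general point of $X^3$. Hence every component of $Z$ contributes the same number $h$, and (1) follows from Lemma \ref{brion}.

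For (2), work on the dense open subset of $Z_0$ where the ranks of all the jet maps are maximal; it contains the general point $p$. There, the sections vanishing to order at least $\tau$ at a variable point form a subbundle $W_\tau$ of the trivial bundle with fiber $H^0(Z_0,L)$. It has rank $h-h_\tau$. Differentiation with respect to the variable point takes local sections of $W_{\tau+1}$ to local sections of $W_\tau$.

If $h_{\tau+1}=h_\tau$, then $W_{\tau+1}$ is stable under differentiation, so it is a constant subspace. Its elements vanish at every point of the open set. Thus $W_{\tau+1}=0$, and $h_\tau=h$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
If the triple is not transverse, then $c_{u,v}^w=0$ by Lemmas \ref{dom} and \ref{brion}, and both conditions fail. Suppose that it is transverse. If $d=0$, then $Z$ is a nonempty finite set and $V_T=\C$, so both conditions hold. If $d\geq1$, then Lemma \ref{wronski} shows that $c_{u,v}^w\neq0$ if and only if $h_1\neq0$. Since $T=T(1)$, Theorem \ref{jets} shows that $h_1\neq0$ exactly when $V_T$ contains a series with nonzero constant term. \qed

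\section{Randomized algorithms}

In this section we prove Theorem \ref{algo}, Corollary \ref{support} and Theorem \ref{value}. We use the following standard form of polynomial identity testing.

\begin{lemma}[\mdseries{Schwartz \cite{Sc}, Ibarra--Moran \cite{IbMo}}]\label{pit}
Suppose that a matrix of rational functions over $\mathbb{Q}$ has at most $\Sigma$ rows and columns, and that its entries are computed from the variables and the constant $1$ by at most $\Sigma$ arithmetic operations. Then its rank can be found by a bounded-error randomized algorithm in time polynomial in $\Sigma$.
\end{lemma}

The algorithm substitutes random integers and computes modulo a random prime, all of bit length polynomial in $\Sigma$. With high probability the denominators, and a fixed nonzero minor of maximal size, remain nonzero. Repetition makes the error exponentially small, so the lemma may be used many times.

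\begin{lemma}\label{compute}
Transversality can be decided in randomized time polynomial in $N$. For a transverse triple with $d\geq1$, the number $h_\tau$ can be computed in randomized time $(2N\tau)^{O(d)}$.
\end{lemma}

\pf We treat the entries of $t$ as indeterminates. As local coordinates on $X$ at $B$, take $N$ entries of the lower unitriangular factor in the Gauss decomposition, chosen so that they are linear coordinates on the Lie algebra of the lower unipotent subgroup. The equations \eqref{sys} then take the form $\Psi(y)=0$, where $\Psi$ has $2N$ components. Both $\Psi$ and its Jacobian matrix are computed by polynomially many operations. By Lemma \ref{pit}, we can test whether the Jacobian at $y=0$ has rank $2N$. If it does, we can select $2N$ columns forming an invertible matrix $\Psi'$. The remaining variables are $z$.

Put $T=T(\tau)$. Since $T-1\leq54N^5\tau d$, the dimension of $R_T$ satisfies
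\[
\nu=\binom{T-1+d}{d}\leq\bigl(3\,(54N^5\tau+1)\bigr)^d .
\]
Products in $R_T$ and inverses of units take a number of operations polynomial in $\nu$ and $T$. So do square roots of series with constant term $1$, by the binomial series.

Let $y'$ denote the $2N$ selected variables. Starting from $y'=0$, each step of the iteration
\[
y'\longmapsto y'-(\Psi')^{-1}\,\Psi(y',z)
\]
gains one order of accuracy. After $T$ steps we know $y(z)$ in $R_T$.

We represent a general element of $U$ by $e_{j_1}(b_1)\cdots e_{j_N}(b_N)$, where $(j_1,\ldots,j_N)$ is a reduced word for $w_0$ and the $b_k$ are new indeterminates. Such products are dense in $U$. For every weight $\lambda$, the function $\Delta_{2\lambda}$ is a Laurent monomial in the leading principal minors of the natural representation. For the weights that we use, the exponents are bounded by a polynomial in $N$. The minors of $q_\iota\varphi_\iota(0)$ are nonzero for general $q_\iota$, because every $U$-orbit in $X$ meets $B^-B/B$. Finally, $\delta_\lambda(q)$ is the square root of $\delta_{2\lambda}(q)$ with constant term $1$. Hence each series $\delta_{m\rho}(q)$ or $\delta_{\mu+m\rho}(q)$ is computed in $R_T$ by a number of operations polynomial in $N$, $T$ and $\nu$.

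Since $\dim J_T\leq\nu$, the space $J_T$ is spanned by the series $\delta_{\mu+m\rho}(q)$ for $\nu$ independent general values of $q$. Let $\Omega$ be the $\nu\times\nu$ matrix whose columns are their coefficient vectors. Consider the linear system
\begin{equation}\label{linear}
a_j\,\eta=\Omega\,\xi_j\qquad(0\leq j\leq d)
\end{equation}
in the unknowns $\eta\in R_T$ and $\xi_0,\ldots,\xi_d\in\C^\nu$. Its solution space projects onto $V_T$. Therefore $h_\tau$ is the amount by which the rank of \eqref{linear} increases when we add the equations saying that $\eta$ maps to zero in $R_\tau$.

This holds for general $t$ and general values of the other parameters. So it holds for the ranks over the field of rational functions in all the parameters, and these two ranks are computed by Lemma \ref{pit}. \qed

\medskip
\noindent{\it Proof of Theorem \ref{algo}.}
First test transversality. If it fails, then $c_{u,v}^w=0$. If it holds and $d=0$, then $c_{u,v}^w\neq0$. Otherwise compute $h_1$ by Lemma \ref{compute}. By Theorem \ref{main}, $c_{u,v}^w=0$ if and only if $h_1=0$. \qed

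\medskip
\noindent{\it Proof of Corollary \ref{support}.}
Suppose that $c_{u,v}^w\neq0$ has order $d$. By Lemma \ref{brion}, the general intersection $X_w\cap g_1X^u\cap g_2X^v$ is a nonempty projective variety of dimension $d$. If $d>0$, it cannot lie in the open cell of $X_w$, which is affine. So it meets $X_{w'}$ for some $w'$ covered by $w$ in the Bruhat order.

Repeating this argument, we descend by $d$ covers to a permutation $w''$ with a nonempty finite intersection. Then $\Sc_{w''}$ occurs in $\Sc_u\Sc_v$. Every permutation is covered by at most $N$ others, so each member of the given list produces at most $N^d$ candidates for $w$. We test each candidate by Theorem \ref{algo}. \qed

\medskip
\noindent{\it Proof of Theorem \ref{value}.}
Since $e>0$, the triple is transverse. If $d=0$, then $h=1$. If $d\geq1$, then $h$ is the integer of Lemma \ref{wronski}. Use Lemma \ref{compute} to find $h_1,h_2,\ldots$, and stop at the first $\tau\geq1$ with $h_\tau=h_{\tau-1}$. By Lemma \ref{wronski}, this happens with $\tau\leq h+1$, and the last value computed is $h$. We run the $\tau$-th step with error probability at most $2^{-\tau-2}$, so that the total error probability is at most $1/4$. \qed

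\end{document}
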